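# Frequentist coverage of Gaussian process credible sets after Bayesian optimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Bayesian optimization a Gaussian process (GP) posterior chooses the design points, and the same posterior is then used to report uncertainty. We determine the limiting frequentist coverage of the resulting credible sets, with no inflation, debiasing or sample splitting. The data are collected by the upper confidence bound rule, with a periodic Matérn prior of smoothness $\nu$ in dimension $d$. We show that the rule makes its own design locally uniform, with an explicit deterministic intensity. Outside a set of vanishing volume, the coverage of point-wise credible intervals then converges to the same conservative limit as under a uniform random design. For $\nu\le2$ this holds for every function in the reproducing kernel Hilbert space, and for $\nu>2$ it holds when the maximum is unique and non-degenerate. In the latter case we also prove a Bernstein–von Mises theorem for the value and location of the maximum. Credible intervals for the maximum value have asymptotically exact coverage, and are as short as if all $n$ observations had been taken at the unknown maximizer.

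## 1 Introduction and preliminaries

GP regression is the standard model for learning an expensive function from noisy evaluations
$$Y_i=f^*(X_i)+w_i,\qquad w_i\overset{iid}{\sim}N(0,1),\qquad i=1,\dots,n.$$
In computer experiments and Bayesian optimization, each $X_i$ is selected after the earlier responses have been seen. A standard choice is the GP-UCB rule of Srinivas et al. (2010), which maximizes the posterior mean plus a multiple of the posterior standard deviation. Bayes' formula is unaffected by this feedback, but the sampling distribution of the posterior mean is not.

The frequentist coverage of Gaussian posteriors has been studied extensively for designs independent of the noise (Cox, 1993; Knapik et al., 2011; Szabó et al., 2015; Yoo and Ghosal, 2016). Wahba (1983) and Nychka (1988) considered the fraction of the domain covered by point-wise intervals. Our starting point is Yang, Bhattacharya and Pati (2017). For a uniform random design, they used equivalent kernels (Silverman, 1984) to show that, when the bias is negligible, point-wise coverage converges to an explicit number between the nominal level and one.

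For sequential designs, the main tools are concentration inequalities (Abbasi-Yadkori, 2013; Chowdhury and Gopalan, 2017; Whitehouse et al., 2023). With Matérn kernels they widen a credible interval by a power of $n$. Vakili et al. (2021) asked how much widening is needed; see Lattimore (2023) for a lower bound in continuous time and Hu and Simchi-Levi (2026) for recent work. Even a logarithmic bound of this kind says nothing about an ordinary 95% interval. That requires a limit theorem, and the classical route to one is to show that the design is asymptotically deterministic (Lai and Wei, 1982). Such stability is known for UCB with finitely many arms (Kalvit and Zeevi, 2021; Khamaru and Zhang, 2024; Han et al., 2024) and for finite-dimensional linear bandits (Fan et al., 2025). We know of no such result for GP-UCB. For the maximum of a regression function, Belitser et al. (2012) and Yoo and Ghosal (2019) obtain accelerated rates with specially constructed two-stage designs.

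This article proves stability for GP-UCB and derives exact limiting coverage from it. Theorem 3.1 identifies the limiting design. Theorem 3.2 shows that the coverage found by Yang et al. (2017) survives the feedback. Theorem 3.3 is a Bernstein–von Mises theorem for the optimum, which includes the common choice $\nu=5/2$.

The main idea is that, on the scale of the local bandwidth, GP-UCB samples where the posterior variance is nearly largest. Averaging the variance over translations, or over rotations near the maximizer, bounds the information gained at each step from below. Hadamard's inequality bounds the total information from above. The two bounds match only for a symmetric design. This is a local, infinite-dimensional relative of the equivalence theorem of Kiefer and Wolfowitz (1960) and of the algorithm of Wynn (1970). To localize the noise we use a Caccioppoli inequality with a tail term, as in nonlocal elliptic theory (Di Castro et al., 2016). Janz et al. (2020) exploited local information gain in a different way, by fitting separate GPs on a partition.

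The results have four restrictions. The domain is a torus. The exploration parameter depends on the horizon and is slightly larger than $\sqrt{\log n}$. Point-wise coverage is proved outside a set of vanishing volume, rather than at every point. Degenerate or multiple maxima are covered only for $\nu\le2$.

### 1.1 Notation

Let $\mathbb X=\mathbb R^d/\mathbb Z^d$, with the distance $|x-y|$ induced by the maximum norm. Balls $B(x,r)$ are thus cubes, and $\mathbb X$ has diameter $1/2$. The Euclidean norm is $\|\cdot\|$. Constants $c,C$, and those implicit in $\lesssim$, $\asymp$ and $O(\cdot)$, do not depend on $n$, which is taken large throughout. We write $S_t(g)=\sum_{i\le t}w_ig(X_i)$.

### 1.2 Review of log-determinants and self-normalized bounds

For a bounded linear map $E$ from a Hilbert space to a Euclidean space, let $\Gamma(E)=\log\det(I+EE^*)$. If $E$ has rank at most $k$, then
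$$\Gamma(E)\le k\log(1+\|E\|_{HS}^2/k)\le\|E\|_{HS}^2,\qquad \Gamma(E+F)^{1/2}\le\Gamma(E)^{1/2}+\Gamma(F)^{1/2}.\tag{1.1}$$
For the last inequality, use $(E+F)(E+F)^*\preceq(1+a)EE^*+(1+1/a)FF^*$ and the subadditivity and concavity of $\log\det(I+\cdot)$, then optimize over $a>0$.

If $E$ evaluates the functions of a Hilbert space $(H',\|\cdot\|')$ at the points $X_i$, $i\in I$, the chain rule for determinants gives
$$\Gamma(E)=\sum_{i\in I}\log(1+v_i),\qquad v_i=\sup\Big\{g(X_i)^2:\ \|g\|'^2+\sum_{j\in I,\,j<i}g(X_j)^2\le1\Big\}.\tag{1.2}$$
Shrinking the space, enlarging the norm, or adding points to the constraint can only decrease $v_i$.

We use the following published inequality (Abbasi-Yadkori, 2013, Corollary 3.5; Whitehouse et al., 2023, Theorem 1). Let $H'$ be a fixed separable reproducing kernel Hilbert space (RKHS), and let $E_t$ evaluate at $X_1,\dots,X_t$. For any sequential design, with probability at least $1-\delta$,
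$$S_t(g)^2\le\{\Gamma(E_t)+2\log(1/\delta)\}\Big\{\|g\|'^2+\sum_{i\le t}g(X_i)^2\Big\}\quad\text{for all }t\text{ and all }g\in H'.\tag{1.3}$$

## 2 Framework

### 2.1 GP regression with a sequential design

Fix $\nu>0$ and put $m=\nu+d/2$. The prior is $\mathrm{GP}(0,K)$ with the periodic Matérn kernel
$$K(x,y)=\sum_{\xi\in2\pi\mathbb Z^d}(1+\|\xi\|^2)^{-m}e^{i\xi\cdot(x-y)}.$$
Its RKHS $H$ is the Sobolev space with norm $\|g\|_H^2=\sum_\xi(1+\|\xi\|^2)^m|\hat g_\xi|^2$. Let $\hat f_t$ and $s_t$ be the posterior mean and standard deviation after $t$ observations. The design is
$$X_{t+1}\in\arg\max_{x\in\mathbb X}\{\hat f_t(x)+\beta s_t(x)\},\qquad 0\le t<n,$$
with ties broken in any measurable way. Two assumptions are in force throughout.

**Assumption (U):** $\beta=(\log n)^b$ for some fixed $b>1/2$.

**Assumption (F):** $f^*\in H$. If $\nu>2$, then $f^*$ has a unique maximizer $x^*$, and $V=-\frac12\nabla^2f^*(x^*)$ is positive definite.

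Write $\Delta=\max f^*-f^*$ for the optimality gap, and $\sigma_i=s_{i-1}(X_i)$. Define
$$Q_t(g,g')=\langle g,g'\rangle_H+\sum_{i\le t}g(X_i)g'(X_i),\qquad Q_t(g)=Q_t(g,g).$$
The posterior covariance $C_{t,x}=\mathrm{Cov}_t(f(x),f(\cdot))$ satisfies $Q_t(C_{t,x},g)=g(x)$. Hence, for every $g\in H$,
$$s_t(x)=\sup_{Q_t(g')\le1}|g'(x)|,\qquad s_t^2(x)=2g(x)-Q_t(g)+Q_t(C_{t,x}-g).\tag{2.1}$$
Testing with a constant gives $s_t\ge(t+1)^{-1/2}$. The error splits into noise and bias:
$$\hat f_t-f^*=e_t-b_t,\qquad Q_t(e_t,g)=S_t(g),\qquad Q_t(b_t,g)=\langle f^*,g\rangle_H.\tag{2.2}$$
In particular $Q_t(b_t)\le\|f^*\|_H^2$, and so $|b_t|\le\|f^*\|_Hs_t$.

### 2.2 Equivalent kernel

For $\tau>0$, let $G_\tau$ be the function on $\mathbb R^d$ with Fourier transform $(\tau+\|\xi\|^{2m})^{-1}$. It is the limiting posterior covariance under a uniform design of intensity $\tau$. Let
$$\varphi(\tau)=(2\pi)^{-d}\int\log(1+\tau\|\xi\|^{-2m})\,d\xi=\varphi(1)\,\tau^{d/(2m)},$$
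which is strictly concave. With $G=G_1$ and $\kappa^2=G(0)$, differentiation gives
$$G_\tau(0)=\varphi'(\tau)=\kappa^2\tau^{-\nu/m},\qquad \int G^2=-\varphi''(1)=\frac\nu m\kappa^2.\tag{2.3}$$

### 2.3 Sup-norm bounds along the trajectory

The first step is a preliminary bound that holds at all times.

**Proposition 2.1.** *On an event $\mathcal E_n$ of probability at least $1-1/n$,*
$$|\hat f_t(x)-f^*(x)|\le C\sqrt{\log n}\,s_t(x)\quad\text{for all }x\in\mathbb X,\ 0\le t\le n.\tag{2.4}$$

Put $\eta=C\sqrt{\log n}/\beta$, which tends to zero, and define
$$c_t=\min_{j\le t}\max_x\{\hat f_j(x)+\beta s_j(x)\}-\max f^*,\qquad u_t=(\Delta+c_t)/\beta .$$
If (2.4) holds up to time $t$, then the sampling rule and the monotonicity of $s_j$ in $j$ give $c_t>0$ and
$$(1-\eta)s_t\le u_t\ \text{ on }\mathbb X,\qquad u_t(X_{t+1})\le(1+\eta)\sigma_{t+1}.\tag{2.5}$$
So $u_t$ is an approximate ceiling for $s_t$, and every new point nearly touches it. This is the only property of the rule that we use.

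## 3 Convergence limit of the design and the posterior

### 3.1 Limit of the design

Define a deterministic bandwidth and intensity by
$$h^*(x)=\Big(\frac{\Delta(x)+c^*}{\kappa\beta}\Big)^{1/\nu},\qquad q^*(x)=h^*(x)^{-2m}.$$
For $\nu>2$ we set $c^*=0$. For $\nu\le2$, $c^*>0$ is the solution of $\int q^*=n$. It exists because $\int\Delta^{-2m/\nu}=\infty$, by (4.13) below. The design seen from $x$ at scale $h$ is
$$\mu_{x,h}=h^{2\nu}\sum_{i\le n}\delta_{(X_i-x)/h},$$
with differences taken in $[-1/2,1/2)^d$.

**Theorem 3.1 (Stability).** *There are deterministic sets $\mathcal G_n\subset\mathbb X$ with $\mathrm{vol}(\mathcal G_n)\to1$ such that, for all sequences $x_n\in\mathcal G_n$ and all $\psi\in C_c(\mathbb R^d)$,*
$$\int\psi\,d\mu_{x_n,h^*(x_n)}\to\int\psi(z)\,dz,\qquad \frac{\beta s_n(x_n)}{\Delta(x_n)+c^*}\to1$$
*in probability. If $\nu\le2$, then also $n^{-1}\int_{\mathcal G_n}q^*\to1$, and*
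$$\sum_{i\le n}\Delta(X_i)=\int\Delta q^*+o_P\Big(\int(\Delta+c^*)q^*\Big).$$

For $\nu\le2$, the sets $\mathcal G_n$ therefore also contain most of the near-optimal region where the design concentrates. The last formula is a continuum analogue of the regret formula of Han et al. (2024). By Jensen's inequality, $\int(\Delta+c^*)q^*\le\kappa\beta n^{(\nu+d)/(2\nu+d)}$.

### 3.2 Frequentist coverage of point-wise credible intervals

Let $\mathrm{CI}_n(x)=[\hat f_n(x)\pm z_0s_n(x)]$ for a fixed $z_0>0$. Its posterior probability is $2\Phi(z_0)-1$.

**Theorem 3.2 (Coverage).** *The sets $\mathcal G_n$ can be chosen so that, for all sequences $x_n\in\mathcal G_n$,*
$$\frac{\hat f_n(x_n)-f^*(x_n)}{s_n(x_n)}\rightsquigarrow N\Big(0,\frac{2\nu}{2\nu+d}\Big).$$
*With $\pi_0=2\Phi\big(z_0\sqrt{1+d/(2\nu)}\big)-1$, we have*
$$\sup_{x\in\mathcal G_n}\big|\mathbb P[f^*(x)\in\mathrm{CI}_n(x)]-\pi_0\big|\to0,\qquad \mathrm{vol}\{x:f^*(x)\in\mathrm{CI}_n(x)\}\to\pi_0\ \text{ in probability}.$$

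The limit depends on neither $f^*$ nor $b$. For $d=1$, $\nu=3/2$ and nominal level $0.95$ it equals $0.976$, the value reported by Yang et al. (2017) for a uniform random design.

### 3.3 Frequentist coverage of credible sets for the optimum

Let $\hat x_n$ maximize $\hat f_n$, and put $\lambda_n=\beta\sqrt{n/(2d+4)}$.

**Theorem 3.3 (Bernstein–von Mises theorem for the optimum).** *Let $\nu>2$. Then*
$$\Big(\sqrt n\,(\max\hat f_n-\max f^*),\ 2\sqrt{\lambda_n}\,V^{1/2}(\hat x_n-x^*)\Big)\rightsquigarrow N(0,I_{d+1}).$$
*The posterior law of*
$$\Big(\sqrt n\,(\max f-\max\hat f_n),\ 2\sqrt{\lambda_n}\,V^{1/2}(\arg\max f-\hat x_n)\Big)$$
*converges weakly in probability to the same limit. Moreover, $\sum_{i\le n}\Delta(X_i)=(1+o_P(1))\,d\lambda_n$.*

Equal-tailed credible intervals for $\max f$, and credible balls for $\arg\max f$ centered at $\hat x_n$, therefore have asymptotically exact coverage. To first order, the interval for the maximum is as short as the one based on $n$ observations at $x^*$.

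## 4 Proofs

### 4.1 Summary of notation

| Symbol | Definition |
|---|---|
| $Q_t$, $C_{t,x}$, $s_t$ | posterior precision form, covariance, standard deviation |
| $\sigma_i$ | $s_{i-1}(X_i)$ |
| $e_t$, $b_t$ | noise and bias terms in (2.2) |
| $u_t=(\Delta+c_t)/\beta$ | ceiling in (2.5) |
| $\Gamma(E)$ | $\log\det(I+EE^*)$ |
| $G$, $\varphi$, $\kappa$ | equivalent kernel and its constants, see (2.3) |

### 4.2 Proof of Proposition 2.1

We need three lemmas, which are proved in §4.6.

**Lemma 4.1.** *Let $D$ be a cube of radius $\rho$ and let $\alpha_0=\min(\nu,1)/2$. For $g\in H$ and $y,y'\in D$,*
$$|g(y)-g(y')|\lesssim\big(\sup_D|g|+\rho^\nu\|g\|_H\big)(|y-y'|/\rho)^{\alpha_0}.$$
*If $g$ vanishes outside $D$, then $\sup|g|\lesssim\rho^\nu\|g\|_H$.*

**Lemma 4.2.** *Fix $\varepsilon>0$. Put $\ell_\varepsilon=n^{-1/2}/4$ if $\nu\le2$, and $\ell_\varepsilon=C_\varepsilon\beta^{-\nu/(\nu-2)}$ with $C_\varepsilon$ large if $\nu>2$. For large $n$, every function $u=(\Delta+c)/\beta$ with $c\ge0$ satisfies*
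$$|u(y)-u(x)|\le\varepsilon\{u(x)+|y-x|^\nu\}\quad\text{whenever }u(x)\ge\ell_\varepsilon.$$

Given a radius function $r$, let $\chi_x$ be a fixed smooth cutoff with values in $[0,1]$, rescaled to equal one on $B(x,r(x))$ and zero outside $B(x,2r(x))$.

**Lemma 4.3 (Localization).** *There is $\vartheta=\vartheta(\nu,d)\in(0,1)$ with the following property. Let $r:\mathbb X\to(0,1/10]$ be $1/10$-Lipschitz with $s_t\le\vartheta r^\nu$, and let $\omega>0$ satisfy*
$$\omega(y)r(y)^\nu\le\omega(x)r(x)^\nu(1+|y-x|/r(x))^{2\nu}\quad\text{for all }x,y.\tag{4.1}$$
*Suppose that $|S_t(g)|\le A\omega(x)Q_t(g)^{1/2}$ for all $x$ and all $g\in H$ supported in $B(x,2r(x))$. Then $Q_t(\chi_xe_t)^{1/2}\lesssim A\omega(x)$ for all $x$. In particular, $|e_t|\lesssim A\omega s_t$.*

Let $\mathcal D$ consist of the cubes of radius $2^{-j}$, $j\ge2$, centered on the grid of mesh $2^{-j-4}$. For every $x$ and $r\le1/10$, some $D\in\mathcal D$ satisfies $B(x,2r)\subset D\subset B(x,5r)$. Let $H_D$ be the subspace of functions vanishing outside $D$.

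Let $\mathcal E_n$ be the event that (1.3) holds with $\delta=n^{-C}$ for $H$, and for every $H_D$ with $D\in\mathcal D$ of radius at least $n^{-1/\nu}$. For large $C$, $\mathbb P(\mathcal E_n)\ge1-1/n$.

We argue by induction on $t$, on $\mathcal E_n$. The case $t=0$ follows from (2.2). Suppose that (2.5) holds before time $t$. The constants below use only $\eta\le1/2$.

**Step 1: counting design points.** Fix a constant $A$, and let $D$ have radius $\rho$ with $\rho^\nu\le A\ell$. We claim that
$$\#\{i:\ X_i\in D,\ \sigma_i\ge\ell,\ \sup_Ds_{i-1}\le A\ell\}\le C_A\ell^{-2}.\tag{4.2}$$
By Lemma 4.1, $D$ splits into boundedly many subcubes on which any $g$ with $\|g\|_H\le1$ and $\sup_D|g|\le A\ell$ oscillates by at most $\ell/2$. If a step counted in (4.2) has $j\ge1$ predecessors in its subcube, then (2.1) gives $\sigma_i\le j^{-1/2}+\ell/2$. Hence $j\le4\ell^{-2}$, which proves the claim.

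Let $\ell_0$ be the threshold of Lemma 4.2 for $\varepsilon=\vartheta10^{-\nu}/4$. Call step $i\le t$ *regular* if $u_{i-1}(X_i)\ge\ell_0$. For $\nu\le2$ every step is regular. For every $\ell>0$ and every cube $D$ of radius $\ell^{1/\nu}$,
$$\#\{\text{regular }i:X_i\in D,\ \sigma_i\ge\ell\}\lesssim\ell^{-2},\qquad \#\{\text{irregular }i:\sigma_i\ge\ell\}\lesssim\ell^{-2}.\tag{4.3}$$
To prove this, consider the steps with $\sigma_i\in[\ell',2\ell')$, where $\ell'=2^j\ell$, and sum (4.2) over $j\ge0$.

For a regular step in $D$, (2.5) and Lemma 4.2 give $\sup_Ds_{i-1}\lesssim\ell'$, so (4.2) applies.

For an irregular step, $\nu>2$, so $\Delta\asymp|\cdot-x^*|^2$. Also $\Delta(X_i)+c_{i-1}\lesssim\beta\ell'$. Thus $X_i$ lies in the cube of radius $\rho=C(\beta\ell')^{1/2}$ about $x^*$, on which $s_{i-1}\lesssim\ell'$. Since $\ell'\lesssim\ell_0$, we have $\rho^\nu\lesssim\ell'$, and (4.2) applies again.

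As $\sigma_i\ge n^{-1/2}$, it follows from (4.3) that $\sum_{\text{irregular}}\sigma_i^2\lesssim\log n$.

**Step 2: a radius function.** Put $\tilde u=u_{t-1}+\ell_0$ and
$$r(x)=\sup_y\big\{(2\tilde u(y)/\vartheta)^{1/\nu}-|x-y|/10\big\}.$$
This function is $1/10$-Lipschitz. Lemma 4.2 applies to $\tilde u$ at every point and gives $\tilde u(y)\le\max\{4\tilde u(x),2\varepsilon|x-y|^\nu\}$. Therefore
$$s_t\le2\tilde u\le\vartheta r^\nu\le8\tilde u.$$
A regular step with $X_i\in B(x,5r(x))$ has $\sigma_i\gtrsim r(X_i)^\nu\gtrsim r(x)^\nu$. By (4.3) there are $O(r(x)^{-2\nu})$ such steps.

**Step 3: the noise.** Let $D\subset B(x,5r(x))$, and apply (1.2) to $H_D$. Steps outside $D$ contribute nothing. By Lemma 4.1, each step inside $D$ contributes $O(r(x)^{2\nu})$, so the regular steps contribute $O(1)$ in total. The irregular steps contribute at most $\sum\sigma_i^2\lesssim\log n$.

If $\sup r\le1/10$, Lemma 4.3 with $\omega=1$ gives $|e_t|\lesssim\sqrt{\log n}\,s_t$. Otherwise $r\ge1/20$ everywhere, there are only $O(1)$ regular steps, and (1.3) for $H$ gives the same bound. Together with (2.2), this completes the induction. ∎

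From now on, $r$ is the radius function built from $u_n+\ell_0$. Steps 2 and 3 apply to it unchanged.

### 4.3 Proof of Theorem 3.1

The first three steps are deterministic on $\mathcal E_n$, and their $o(1)$ terms are uniform.

All $\sigma_i$ are at least $c_n/(2\beta)$, so (4.3) gives $n\lesssim(\beta/c_n)^{2+d/\nu}$. Hence $c_n\to0$. Define a random bandwidth $h(x)$ by $u_n(x)=\kappa h(x)^\nu$. Then $\sup h\to0$.

Let $\mathbb X_0=\mathbb X$ if $\nu\le2$. If $\nu>2$, let $\mathbb X_0$ be the complement of an arbitrarily small fixed neighborhood of $x^*$; a diagonal argument removes this restriction at the end. By Lemma 4.2 there is a deterministic $L=L_n\to\infty$ such that $L\sup h\to0$ and
$$u_t(y)=(1+o(1))u_t(x)\qquad(x\in\mathbb X_0,\ |y-x|\le2Lh(x),\ t\le n).\tag{4.4}$$

Fix $x_0\in\mathbb X_0$, write $h=h(x_0)$, and let $D$ be the cube of side $Lh$ centered at $x_0$. The levels $a_t=u_t(x_0)^2/h^{2\nu}$ decrease to $a_n=\kappa^2$. By (2.5),
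$$\sup_Ds_t^2\le(1+o(1))a_th^{2\nu},\qquad \sigma_i^2=(1+o(1))a_{i-1}h^{2\nu}\quad(X_i\in D).$$
Define the normalized counts
$$\tau_n=h^{2\nu}L^{-d}\,\#\{i:X_i\in D\},\qquad \tau_n(a)=h^{2\nu}L^{-d}\,\#\{i:X_i\in D,\ a_{i-1}>a\}.$$
All steps near $D$ are regular. Thus (4.3) gives $\tau_n\lesssim1$, and $\tau_n(a)\lesssim a^{-m/\nu}$ for fixed $a$ and large $n$. It also bounds $\mu_{x,h}$ on compact sets, uniformly in $x\in D$.

**Step 1: a lower bound on the counts.** Fix $a\ge\kappa^2$, and let $t$ be the first time with $a_t\le a$. For $g\in C_c^\infty(\mathbb R^d)$ put $g_x=h^{2\nu}g((\cdot-x)/h)$. A Riemann sum gives
$$\|g_x\|_H^2=h^{2\nu}(|g|_m^2+o(1)),\qquad |g|_m^2=(2\pi)^{-d}\int\|\xi\|^{2m}|\hat g|^2.$$
Average the second identity in (2.1) over the points $x$ for which $g_x$ is supported in $D$. These fill a fraction $1-o(1)$ of $D$. We obtain
$$0\le\operatorname{avg}_x h^{-2\nu}Q_t(C_{t,x}-g_x)\le a-2g(0)+|g|_m^2+\tau_n(a)\|g\|_2^2+o(1).\tag{4.5}$$
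Define $\tau(a)$ by $\varphi'(\tau(a))=a$. As $g\to G_{\tau(a)}$ in $H^m(\mathbb R^d)$, the main term on the right tends to $\{\tau_n(a)-\tau(a)\}\|G_{\tau(a)}\|_2^2$. Therefore
$$\tau_n(a)\ge\tau(a)-o(1).\tag{4.6}$$
Inequality (4.5) also holds with $t=n$, $a=\kappa^2$, and $\tau_n$ in place of $\tau_n(a)$.

**Step 2: an upper bound on the information.** Fix $\bar a>\kappa^2$. Let $t$ be the first time with $a_t\le\bar a$, and let $I=\{i>t:X_i\in D\}$. Let $E$ evaluate functions of $(H,Q_t)$ at these points. We claim that
$$\Gamma(E)\le L^d\{\varphi(\tau_n)+o(1)\}.\tag{4.7}$$

Fix $\varepsilon\in(0,1/2)$ and split $g=g^{lo}+g^{hi}$ at frequency $\|\xi\|=\varepsilon/h$. Let $\tilde g$ have Fourier coefficients $(1+\|\xi\|^2)^{m/2}\hat g_\xi$, so that $\|\tilde g\|_2^2\le Q_t(g)$. Put $F(\xi)=\|\xi\|^{-m}1\{\|\xi\|>\varepsilon\}$. Choose a real $k\in C_c^\infty(\mathbb R^d)$ with
$$\|\hat k-F\|_2^2+\big\||\hat k|^2-F^2\big\|_1\le\varepsilon,$$
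and put $k_h=h^{\nu-d/2}k(\cdot/h)$.

Divide $D$ into subcubes of side comparable to $\varepsilon^{-1/2}h$. On each, let $Tg$ be the Taylor polynomial of $g^{lo}$ of degree $j-1$ at the center, where $j>2\nu$ is a fixed integer. Write $E=E_1+E_2+E_3+E_4$ according to
$$g=k_h*\tilde g+(g^{hi}-k_h*\tilde g)+(g^{lo}-Tg)+Tg.$$

*First term.* The functions $k_h(X_i-\cdot)$ are supported in one cube of side $L'h$, with $L'=L+O(1)\ge L$. Hadamard's inequality in the Fourier basis of that cube gives
$$\Gamma(E_1)\le\sum_{l\in\mathbb Z^d}\log\big(1+\tau_n|\hat k(2\pi l/L')|^2\big)\le L^d\{\varphi(\tau_n)+C\varepsilon+o(1)\}.$$

*Second term.* By Parseval's identity and a Riemann sum, each coordinate of $E_2$ has squared norm $O(\varepsilon h^{2\nu})$ for large $n$. So $\Gamma(E_2)\lesssim\varepsilon L^d$.

*Third term.* The derivatives of $g^{lo}$ of order $j$ are $O((\varepsilon/h)^{j-\nu}\|g\|_H)$. Hence $|g^{lo}-Tg|\lesssim\varepsilon^{j/2-\nu}h^\nu\|g\|_H$, and $\Gamma(E_3)\lesssim\varepsilon^{j-2\nu}L^d$.

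*Fourth term.* The rank of $E_4$ is $O(\varepsilon^{d/2}L^d)$. If $Q_t(g)\le1$, then $|g|\lesssim\bar a^{1/2}h^\nu$ on $D$, and $|g^{hi}|\lesssim\varepsilon^{-\nu}h^\nu$. Thus $\|E_4\|_{HS}^2\le C_{\bar a}\varepsilon^{-2\nu}L^d$, and $\Gamma(E_4)\le C_{\bar a}\varepsilon^{d/2}\log(1/\varepsilon)L^d$.

Combining these bounds by (1.1) and letting $\varepsilon\downarrow0$ proves (4.7).

**Step 3: the two bounds force uniformity.** By (1.2), $\sum_{i\in I}\log(1+\sigma_i^2)\le\Gamma(E)$. Since $h\to0$, (4.7) gives
$$\varphi(\tau_n)+o(1)\ge h^{2\nu}L^{-d}\sum_{i\in I}a_{i-1}=\kappa^2\tau_n+\int_{\kappa^2}^{\bar a}\tau_n(a)\,da-\bar a\tau_n(\bar a).$$
Apply (4.6) and Fatou's lemma, and then let $\bar a\to\infty$. The last term is $O(\bar a^{-d/(2\nu)})$, and $\int_{\kappa^2}^\infty\tau(a)\,da=\varphi(1)-\varphi'(1)$. Hence
$$\varphi(\tau_n)\ge\varphi(1)+\varphi'(1)(\tau_n-1)-o(1).$$
Strict concavity forces $\tau_n\to1$.

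Now (4.5) at $t=n$ shows that the average of $h^{-2\nu}Q_n(C_{n,x}-g_x)$ is eventually as small as we wish, if $g$ is close enough to $G$. For $\psi\in C_c^\infty$ we have $Q_n(\psi_x)\lesssim h^{2\nu}$ and
$$h^{-2\nu}Q_n(C_{n,x}-g_x,\psi_x)=\psi(0)-\langle g,\psi\rangle_m-\int g\psi\,d\mu_{x,h}+o(1).$$
Also $\psi(0)-\langle G,\psi\rangle_m=\int G\psi$. By the Cauchy–Schwarz inequality, the limit
$$\operatorname{avg}_{x\in D}\Big|\int\phi\,d\mu_{x,h}-\int\phi\Big|\to0\tag{4.8}$$
holds for $\phi=G\psi$. Since $G$ is continuous and positive near $0$, uniform approximation extends (4.8) to every continuous $\phi$ supported near $0$. A fixed translation of $\phi$ changes the average by $O(1/L)$. A partition of unity then gives (4.8) for all $\phi\in C_c(\mathbb R^d)$.

**Step 4: identification of the bandwidth.** Write $D(x)$ for the cube attached to $x$. By (4.4),
$$\int_{\mathbb X_0}\frac{1\{y\in D(x)\}}{\mathrm{vol}\,D(x)}\,dx=1+o(1)$$
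uniformly for $y$ in compact subsets of the interior of $\mathbb X_0$. We may therefore integrate the local conclusions over $x$.

Suppose $\nu\le2$, and put $q=h^{-2m}$. From $\tau_n\to1$ we get
$$n=(1+o(1))\int q,\qquad \sum_{i\le n}\{\Delta(X_i)+c_n\}=(1+o(1))\int(\Delta+c_n)q.$$
The difference $q-q^*$ has constant sign, so $\int|q-q^*|=o(n)$. Hence $h/h^*\to1$ in measure under $q^*/n$. The same holds under Lebesgue measure: on $\{\Delta>0\}$ because $c_n,c^*\to0$, and on $\{\Delta=0\}$ because $q^*\ge n$ there. For $\nu>2$, $h/h^*\to1$ uniformly on $\mathbb X_0$.

Changing the bandwidth by a factor $1+o(1)$ changes $\int\phi\,d\mu_{x,h}$ by $o(1)$. Integrate (4.8) under each of the measures just used, for a countable dense family of $\phi$, and apply Fubini's theorem and Markov's inequality. This gives deterministic sets $\mathcal G_n$ of the required measures, along which $h/h^*\to1$ and $\mu_{x,h^*}$ tends vaguely to Lebesgue measure, both in probability.

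Along these sets, (2.5) bounds $s_n^2/h^{*2\nu}$ above by $\kappa^2+o_P(1)$. Identity (2.1), applied to $g_x$ with $g$ close to $G$, gives the matching lower bound.

Finally let $\nu\le2$. The function $|q/q^*-1|$ is nonincreasing in $\Delta$. Chebyshev's association inequality under $q^*/n$ gives
$$\int(\Delta+c^*)|q-q^*|=o(1)\int(\Delta+c^*)q^*.$$
Also $|(\Delta+c_n)q-(\Delta+c^*)q^*|\le(\Delta+c^*)|q-q^*|$. Substituting these bounds in the two relations for $q$ above proves the regret formula. ∎

### 4.4 Proof of Theorem 3.2

Take $x=x_n\in\mathcal G_n\cap\mathbb X_0$, and now write $h=h^*(x)$, which is deterministic. With probability tending to one, $r(x)\asymp h$.

**Step 1: bias.** We have $b_n(x)=\langle f^*,C_{n,x}\rangle_H$. Write $f^*=f_1+f_2$, with $f_1$ a trigonometric polynomial and $\|f_2\|_H\le\varepsilon$. Then
$$|b_n(x)|\le\varepsilon s_n(x)+C_{f_1}\sup|C_{n,x}|\le(\varepsilon+C_{f_1}\sup s_n)\,s_n(x).$$
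Thus $b_n(x)=o_P(s_n(x))$.

**Step 2: tightness of the noise.** We remove the logarithm from (2.4) near $x$. The weight
$$\omega(y)=\Big\{\frac{(r(x)+|y-x|)^2}{r(x)r(y)}\Big\}^\nu$$
is at least one and satisfies (4.1), because $r(y)\le r(x)+|y-x|$. For $D\in\mathcal D$ with radius $\rho$ and center $y_D$, apply (1.3) to $H_D$ with failure probability
$$\delta_D=\delta\,\{\rho h/(h+\rho+|y_D-x|)^2\}^{d+1}.$$
At a given radius these sum to $O(\delta\rho h^{d+1}/(h+\rho)^{d+2})$, so their total is $O(\delta)$. For a cube between $B(y,2r(y))$ and $B(y,5r(y))$, we have $\log(1/\delta_D)\lesssim\log(e\,\omega(y)/\delta)$.

By Step 3 of §4.2, the log-determinant for this cube is $O(1)$ unless it contains an irregular step. In that case it is $O(\log n)$, while $|y-x|\gtrsim1$ and hence $\omega(y)\gtrsim\beta$. So Lemma 4.3 applies with $A=O_P(1)$.

Put $\tilde e(z)=h^{-\nu}e_n(x+hz)$. It follows that
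$$\sup_{z\in\mathbb R^d}|\tilde e(z)|(1+|z|)^{-2\nu}=O_P(1).$$
Lemma 4.1, applied to the functions $\chi_ye_n$, shows that the $\alpha_0$-Hölder norm of $\tilde e$ on each compact set is also $O_P(1)$.

**Step 3: linearization.** Let $P_h$ be the Fourier multiplier on $\mathbb R^d$ with symbol $(h^2+\|\xi\|^2)^m$, and let $L^1_*=L^1((1+|z|)^{2\nu}dz)$. The next lemma is proved in §4.6.

**Lemma 4.4.** *For $g\in C_c^\infty$, $P_hg\to P_0g$ in $L^1_*$ as $h\to0$. For $\varrho\in C_c^\infty$, there are $g_j\in C_c^\infty$ with $g_j\to G*\varrho$ in $L^2$ and $(1+P_0)g_j\to\varrho$ in $L^1_*$.*

For $g\in C_c^\infty$, put $Z_n(g)=h^\nu\sum_iw_ig((X_i-x)/h)$. By (2.2), Theorem 3.1 and Step 2,
$$Z_n(g)=\int\tilde e\,P_hg+\int\tilde e\,g\,d\mu_{x,h}=\int\tilde e\,(1+P_0)g+o_P(1).$$
In Lemma 4.4, take $\varrho$ to be a narrow mollifier and then take $j$ large. For every $\varepsilon>0$ we obtain $g$ with $\|g-G\|_2\le\varepsilon$ and
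$$\limsup_n\mathbb P\big[|\tilde e(0)-Z_n(g)|>\varepsilon\big]\le\varepsilon.$$

The function $g$ is deterministic, so $Z_n(g)$ is a martingale sum. Its weights tend uniformly to zero, and its conditional variance $\int g^2d\mu_{x,h}$ tends to $\int g^2$ in probability. The martingale central limit theorem gives $\tilde e(0)\rightsquigarrow N(0,\int G^2)$. By (2.3) and $s_n(x)/h^\nu\to\kappa$, the normal limit and the coverage limit follow.

For two sequences of points at distance bounded away from zero, the two test functions eventually have disjoint supports. The joint limit therefore has independent coordinates. Hence the covered volume has first moment tending to $\pi_0$ and second moment tending to $\pi_0^2$. ∎

### 4.5 Proof of Theorem 3.3

Fix $0<\alpha<\min(1,\nu-2)$, so that $H\subset C^{2+\alpha}$. Let $z:\mathbb X\to\mathbb R^d$ be smooth and equal to $V^{1/2}(x-x^*)$ near $x^*$. Sets defined in terms of $z$ refer to this neighborhood. Put $p=(1,z^{\mathsf T})^{\mathsf T}$ and $z_i=z(X_i)$. Taylor's formula defines a vector $\theta(g)$ and a symmetric matrix $\Xi(g)$ by
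$$g=\theta(g)^{\mathsf T}p+z^{\mathsf T}\Xi(g)z+O(\|g\|_H|x-x^*|^{2+\alpha}).$$
In particular, $\Delta=\|z\|^2+O(|x-x^*|^{2+\alpha})$.

Let $M_t$ be the Gram matrix of the coordinates of $p$ under $Q_t$. Its first diagonal entry is $t+1$, and the others sum to $R_t=\sum_{i\le t}\|z_i\|^2+O(1)$. Steps 1–4 are deterministic on $\mathcal E_n$.

**Step 1: orders of magnitude.** By (4.3) there are $\beta^{O(1)}$ regular steps, and $O(\ell^{-2})$ irregular steps with $\sigma_i\ge\ell$. Also $|X_i-x^*|^2\lesssim\beta\sigma_i$ and $\sigma_i\ge i^{-1/2}$. Summing over dyadic values of $\sigma_i$ gives, for $n^{1/4}\le t\le n$ and fixed $0\le a<2$,
$$\sum_{i\le t}|X_i-x^*|^{2a}\lesssim t(\beta/\sqrt t)^a,\qquad \sum_{i\le n}|X_i-x^*|^4\le\beta^{O(1)}.\tag{4.9}$$
Since $\sigma_i\gtrsim c_t/\beta$ for $i\le t$, the same count gives $c_t\lesssim\beta/\sqrt t$. Thus $s_t\lesssim t^{-1/2}$ on $\{\|z\|^2\le\beta/\sqrt t\}$.

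Put $\Lambda_t=\mathrm{diag}(t,\beta\sqrt t\,I_d)$. Equivalence of norms on quadratic polynomials yields
$$\|\Lambda_t^{1/2}\theta(g)\|+\beta\|\Xi(g)\|\lesssim Q_t(g)^{1/2}.\tag{4.10}$$
With (4.9), this shows that $M_t\asymp\Lambda_t$ as quadratic forms, and $R_t\asymp\beta\sqrt t$.

Orthogonal decomposition under $Q_t$ gives $s_t^2=p^{\mathsf T}M_t^{-1}p+s_{t,\perp}^2$. Here $s_{t,\perp}$ is the supremum in (2.1) restricted to functions orthogonal to the coordinates of $p$.

We measure the asymmetry of the design by
$$\gamma_t=\log(t+1)+d\log(R_t/d)-\log\det M_t\in[0,C].$$
The lower $d\times d$ block of $M_t^{-1}$ has determinant $(d/R_t)^de^{\gamma_t}$. By the arithmetic–geometric mean inequality, its trace is at least $d(d+\gamma_t)/R_t$.

Call step $i$ *close* if $\sigma_i\le n^{-1/20}$. All but $O(n^{1/10})$ steps are close. If step $t+1$ is close, then $\Delta$ is constant up to a factor $1+O(n^{-c})$ on the sphere $\|z\|=\|z_{t+1}\|$. Averaging (2.5) over this sphere gives
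$$\sigma_{t+1}^2\ge(1-C\eta)\Big\{\frac1{t+1}+(d+\gamma_t)\frac{\|z_{t+1}\|^2}{R_t}+\operatorname{avg}s_{t,\perp}^2\Big\}.\tag{4.11}$$

**Step 2: the curvature is learned.** Let $t_0,t_1,t_2$ be $n^{1/4},n^{1/2},n^{3/4}$, rounded up. We improve (4.10) to
$$\beta\|\Xi(g)\|\lesssim(\log n)^{-c}\,Q_{t_2}(g)^{1/2}.\tag{4.12}$$
Let $I$ be the set of close steps in $(t_0,t_1]$, and put $\Gamma_0=(1+d/2)\log(t_1/t_0)$.

For an upper bound on $\sum_I\sigma_i^2$, split evaluation on $(H,Q_{t_0})$ at these points according to Taylor's formula. The affine part has $\Gamma\le\Gamma_0+O(1)$, by (4.10) and $M_{t_1}\asymp\Lambda_{t_1}$. The quadratic part has bounded rank, so it has $\Gamma\lesssim\log\beta$ by (4.9). The remainder has Hilbert–Schmidt norm $o(1)$. By (1.1) and (1.2),
$$\sum_{i\in I}\sigma_i^2\le\Gamma_0+O\big(\sqrt{\log n\log\log n}\big).$$

For a lower bound, let $Q_{t_2}(g)\le1$. Let $\zeta_t$ be the $Q_t$-norm of the projection of $g$ on the span of $p$. For $t\le t_1$,
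$$s_{t,\perp}^2\ge g^2/2-\zeta_t^2\,p^{\mathsf T}M_t^{-1}p.$$
Insert this in (4.11), discard $\gamma_t$, and sum over $I$. There are three contributions.

First, the terms $1/(t+1)+d\|z_{t+1}\|^2/R_t$ sum to at least $\Gamma_0-O(1)$. Indeed, they dominate the increments of $\log(t+1)+d\log R_t$, and the steps that are not close account for $O(n^{1/10-1/8})$.

Second, by (4.9) and (4.10) at $t_2$, the spherical averages of $(g-z^{\mathsf T}\Xi(g)z)^2$ sum to $o(1)$. Those of $g^2$ therefore sum to at least $c\|\Xi(g)\|^2\sum_I\|z_i\|^4-o(1)$. By the Cauchy–Schwarz inequality,
$$\sum_I\|z_i\|^4\ge\Big(\sum_I\frac{\|z_i\|^2}{R_{i-1}}\Big)^2\Big/\sum_IR_{i-1}^{-2}\gtrsim\beta^2\log n.$$

Third, the terms containing $\zeta_t^2$ sum to $O(1)$. To see this, let $v_0^2=Q_{t_0}(g)$, and let $v_j^2$ be the increase of $Q_t(g)$ over the block $(2^{j-1}t_0,2^jt_0]$. Then $\sum v_j^2\le1$ over the blocks that meet $I$. If $a$ lies in the span of $p$ and $Q_t(a)=1$, then $Q_{t'}(a)\lesssim(t'/t)^{1/2}$ for $t_0\le t'\le t$. Thus, throughout block $j$,
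$$\zeta_t\lesssim\sum_{l\le j}2^{-(j-l)/4}v_l.$$
These bounds are square summable in $j$ by Young's inequality. The spherical averages of $p^{\mathsf T}M_t^{-1}p$ sum to $O(1)$ within each block, and the claim follows.

Comparing the upper and lower bounds gives $\beta^2\|\Xi(g)\|^2\lesssim\eta+(\log\log n/\log n)^{1/2}$. This proves (4.12).

Next, substitute Taylor's formula in the vector $Q_t(p,g)$ and use (4.9). For $t_2\le t\le n$ and every $g\in H$,
$$\big\|\Lambda_t^{1/2}\{\theta(g)-M_t^{-1}Q_t(p,g)\}\big\|\lesssim\beta\|\Xi(g)\|+n^{-c}\|g\|_H.\tag{$*$}$$
By $(*)$ and (4.12), $s_{t,\perp}=o(t^{-1/2})$ uniformly on $\{|x-x^*|^2\le W\beta/\sqrt t\}$, provided $W=W_n\to\infty$ slowly enough.

**Step 3: the design becomes centered and isotropic.** Fix $k>1$ and consider $n/k\le t<n$. Call a step *near* if $|X_{t+1}-x^*|^2\le W\beta/\sqrt n$. Near steps are close. By (4.9) with $a=3/2$, the other steps number $o(n)$ and add $o(\beta\sqrt n)$ to $R_t$.

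At step $t+1$, $\log\det M_t$ increases by $\log(1+p^{\mathsf T}M_t^{-1}p)$, evaluated at $X_{t+1}$. At a near step this equals $(1+o(1))\sigma_{t+1}^2$. Hence (4.11) gives
$$\gamma_{t+1}\le\gamma_t\Big(1-\frac{R_{t+1}-R_t}{R_t}\Big)+\epsilon_t,\qquad\sum_t|\epsilon_t|=o(1).$$
Multiplying by $R_{t+1}$ gives $\gamma_{t+1}R_{t+1}\le\gamma_tR_t+R_{t+1}|\epsilon_t|$. Therefore $\gamma_t\lesssim(n/(kt))^{1/2}+o(1)$. As $k$ is arbitrary, $\gamma_t\to0$ uniformly on every window $[n/k,n]$.

Normalize $M_t$ by $\mathrm{diag}(t+1,(R_t/d)I_d)$. The result has trace $d+1$ and determinant $e^{-\gamma_t}\to1$, so it tends to the identity.

**Step 4: the radius of the design.** In the near region we now have $s_t^2=(1+o(1))(1/t+d\|z\|^2/R_t)$. Put $\rho_t=R_t/(\beta\sqrt t)$, which stays in a compact subset of $(0,\infty)$. Let $W$ grow more slowly if necessary. By (2.5), at a near step the number $y=\|z_{t+1}\|^2\sqrt t/\beta$ maximizes $(1+dy/\rho_t)^{1/2}-y$ over $y\ge0$ up to $o(1)$. Strict concavity gives
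$$y=\Big(\frac d{4\rho_t}-\frac{\rho_t}d\Big)_++o(1).$$
Consequently, on $[n/k,n]$,
$$\rho_{t+1}-\rho_t=\frac{F(\rho_t)}t+\epsilon_t',\qquad F(\rho)=\Big(\frac d{4\rho}-\frac\rho d\Big)_+-\frac\rho2,\qquad\sum_t|\epsilon_t'|=o(1).$$
The function $F$ is locally Lipschitz, has slope at most $-1/2$, and vanishes at $\rho_*=d/\sqrt{2d+4}$. Hence $|\rho_n-\rho_*|\lesssim k^{-1/2}+o(1)$ for every $k$.

We conclude that $R_n=(1+o(1))d\lambda_n$, and that $M_n$ normalized by $\bar M_n=\mathrm{diag}(n,\lambda_nI_d)$ tends to the identity. The regret formula follows from (4.9). By $(*)$ and (4.12), the posterior covariance of $\bar M_n^{1/2}\theta(f)$ tends to $I_{d+1}$.

**Step 5: the sampling distribution.** We first show that $Q_n(\chi_{x^*}e_n)=O_P(\log\beta)$. Since $r^\nu\ge\ell_0$, only $\beta^{O(1)}$ cubes of $\mathcal D$ are needed. Apply (1.3) to these spaces $H_D$, with $\delta=\beta^{-C}$ and the deterministic norm
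$$\|g\|'^2=\|g\|_H^2+\theta(g)^{\mathsf T}\Lambda_n\theta(g).$$
By (4.10), the last factor in (1.3) at $t=n$ is $O(Q_n(g))$.

In (1.2), regular steps contribute $O(1)$ as before. Irregular steps with $\sigma_i>\beta^{-C_1}$ contribute $O(\log\beta)$ by (4.3). For the remaining steps, use Taylor's formula. The polynomial part has bounded rank and Hilbert–Schmidt norm $\beta^{O(1)}$. The remainder has Hilbert–Schmidt norm $O(1)$ if $C_1$ is large. The total is thus $O(\log\beta)$, and Lemma 4.3 with $\omega=1$ proves the claim.

Since $\Xi(e_n)=\Xi(\chi_{x^*}e_n)$, (4.12) gives $\beta\Xi(e_n)=o_P(1)$. Also $Q_n(e_n)\le\beta^{O(1)}$ on $\mathcal E_n$, by (1.3) for $H$. Apply $(*)$ to $e_n$ and $b_n$, and use (2.2):
$$\bar M_n^{1/2}\theta(\hat f_n-f^*)=(I+o_P(1))\,\bar M_n^{-1/2}\sum_{i\le n}w_ip(X_i)+o_P(1).$$
The weights $\bar M_n^{-1/2}p$ tend uniformly to zero. Step 4 and the martingale central limit theorem show that the right side converges to $N(0,I_{d+1})$.

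**Step 6: from the value and gradient to the optimum.** Let $f$ be a posterior draw. Prior paths lie in $C^{2+\alpha}$, so Anderson's inequality gives $\|f-\hat f_n\|_{C^{2+\alpha}}=O_P(1)$. The function $s_n$ is Lipschitz uniformly in $n$, and is at least $(n+1)^{-1/2}$. A union bound over a grid of mesh $1/n$ therefore gives $\sup|f-\hat f_n|/s_n=O_P(\sqrt{\log n})$.

Let $f^\circ$ denote either $f$ or $\hat f_n$. By (2.4) and (2.5),
$$|f^\circ-f^*|\le o_P(1)(\Delta+c_n)\quad\text{uniformly on }\mathbb X.$$
With probability tending to one, every maximizer of $f^\circ$ thus lies in $\{\|z\|^2\le C\beta/\sqrt n\}$. There the Hessian of $f^\circ$ in the coordinates $z$ is $-2I+o_P(1)$, because $\Xi(f^\circ-f^*)=o_P(1)$ and $\|f^\circ\|_{C^{2+\alpha}}=O_P(\beta^{C})$. The maximizer is therefore unique, and
$$z(\arg\max f^\circ)=(\tfrac12I+o_P(1))\nabla_zf^\circ(x^*),\qquad \max f^\circ-f^\circ(x^*)=O_P(\lambda_n^{-1})=o_P(n^{-1/2}).$$
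Both Gaussian limits now follow from Steps 4 and 5. ∎

### 4.6 Proofs of the lemmas

We use a standard kernel estimate. Suppose that a symbol $a$ is supported in $\{\|\xi\|\lesssim R\}$ and satisfies $|\partial^\gamma a|\le C_\gamma AR^{-|\gamma|}$. Integration by parts bounds its inverse Fourier transform by $C_NAR^d(1+R|y|)^{-N}$. For $R\ge1$ the same holds on the torus, by Poisson summation. Summing over dyadic $R$ shows that the kernel of the symbol $(h^2+\|\xi\|^2)^m$ is $O(|y|^{-d-2m})$ away from the origin. This holds on $\mathbb R^d$ uniformly in $0\le h\le1$, and on $\mathbb X$ for $h=1$.

**Proof of Lemma 4.1.** For $\rho$ bounded below, both claims follow from Sobolev embedding. Otherwise let $\|g\|_H=1$ and split $g$ at frequency $1/\rho$. By the Cauchy–Schwarz inequality, the high-frequency part is $O(\rho^\nu)$, with $\alpha_0$-Hölder constant $O(\rho^{\nu-\alpha_0})$.

For an integer $j>\nu$, the low-frequency part has $j$-th derivatives $O(\rho^{\nu-j})$. On $D$ it therefore differs from its Taylor polynomial by a function of size $O(\rho^\nu)$ with gradient $O(\rho^{\nu-1})$. That polynomial has size $O(\sup_D|g|+\rho^\nu)$ on $D$, and its gradient is bounded by a constant times this quantity divided by $\rho$. The first claim follows.

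For the second, use $\|g\|_\infty\lesssim R^{d/2}\|g\|_2+R^{-\nu}\|g\|_H$ and $\|g\|_2\lesssim\rho^{d/2}\|g\|_\infty$, with $R=c/\rho$ and $c$ small. ∎

**Proof of Lemma 4.2.** Let $\Omega(y)=\sup_x|f^*(x+y)+f^*(x-y)-2f^*(x)|$. The Cauchy–Schwarz inequality in Fourier coordinates gives
$$\Omega(y)\lesssim\begin{cases}|y|^\nu,&\nu<2,\\ |y|^2\log^{1/2}(e+1/|y|),&\nu=2,\\ |y|^2,&\nu>2.\end{cases}\tag{4.13}$$
Summing second differences gives $0\le\Delta(x\pm ky)\le\Delta(x)\pm k\{\Delta(x+y)-\Delta(x)\}+k^2\Omega(y)$ for integers $k\ge1$. This yields a discrete form of Glaeser's inequality:
$$|u(x+y)-u(x)|\le u(x)/k+k\Omega(y)/\beta.$$
Take $k=\lceil2/\varepsilon\rceil$. For $\nu\le2$, use $\Omega(y)\lesssim\sqrt{\log n}\,(|y|^\nu+n^{-1/2})$ and Assumption (U). For $\nu>2$, Young's inequality gives $k\Omega(y)/\beta\le\varepsilon|y|^\nu+C_\varepsilon'\beta^{-\nu/(\nu-2)}$. ∎

**Proof of Lemma 4.3.** Drop the index $t$, fix $x$, and write $r=r(x)$. Define
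$$\|g\|_r^2=\sum_\xi(r^{-1}+\|\xi\|)^{2m}|\hat g_\xi|^2,\qquad [g]=r^{-\nu}\sup_y|g(y)|(1+|y-x|/r)^{-2\nu}.$$
Call $\phi$ a *bump* if it is supported in $B(x,4r)$ and $|\partial^\gamma\phi|\le C_\gamma r^{-|\gamma|}$. Then $\|\phi\|_r\lesssim r^{-\nu}$, and $\sum_\xi|\hat\phi_\xi|(1+r\|\xi\|)^N\lesssim1$ for every $N$.

Write $\chi=\chi_x$ and $\mathcal C(g,g')=\langle\chi g,g'\rangle_H-\langle g,\chi g'\rangle_H$. We need three estimates:

(a) $\|\phi g\|_r\lesssim\|g\|_H+[g]$ for every bump $\phi$.

(b) $|\mathcal C(g,g')|\lesssim(\varepsilon\|g\|_r+C_\varepsilon r^{-m}\|g\|_2)\|g'\|_r$ for every $\varepsilon>0$.

(c) $|\langle g,g'\rangle_H|\lesssim[g][g']$ if $g$ is supported in $B(x,2r)$ and $g'$ vanishes on $B(x,3r)$.

For (a), split $g$ smoothly at frequency $1/r$. Peetre's and Young's inequalities give $\|\phi g^{hi}\|_r\lesssim\|g^{hi}\|_r\lesssim\|g\|_H$. By the kernel estimate, $\phi g^{lo}$ is $r^\nu[g]$ times a bump.

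For (b), put $a(\xi)=(1+\|\xi\|^2)^m$. The form $\mathcal C$ has Fourier kernel $\{a(\xi)-a(\xi')\}\hat\chi_{\xi-\xi'}$, and for some fixed $N$,
$$|a(\xi)-a(\xi')|\lesssim r^{-1}(1+r\|\xi-\xi'\|)^N(r^{-1}+\|\xi\|)^m(r^{-1}+\|\xi'\|)^{m-1}.$$
Apply Young's inequality together with $r^{-1}(r^{-1}+\|\xi'\|)^{m-1}\le\varepsilon(r^{-1}+\|\xi'\|)^m+C_\varepsilon r^{-m}$.

For (c), integrate the kernel bound $|y-y'|^{-d-2m}$. The integral converges because $2\nu<2m$.

Now let $M=\sup_yQ(\chi_ye)^{1/2}/\omega(y)$, which is finite. Since $|e(y)|\le s(y)\omega(y)M$, condition (4.1) gives $[e]\le\vartheta M\omega(x)$. Take $g$ with $Q(g)\le1$. Then $[g]\le\vartheta$, and (a) gives $Q(\chi g)\lesssim1$. The data term of $Q$ commutes with multiplication by $\chi$, so
$$Q(\chi e,g)=S(\chi g)+\mathcal C(e,g),\qquad |S(\chi g)|\lesssim A\omega(x).$$

Let $\tilde\chi$ be a bump equal to one on $B(x,3r)$. Then
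$$\mathcal C(e,g)=\mathcal C(\tilde\chi e,\tilde\chi g)+\langle\chi e,(1-\tilde\chi)g\rangle_H-\langle(1-\tilde\chi)e,\chi g\rangle_H.$$
By (c), the last two terms are $O(\vartheta^2M\omega(x))$.

For the first term, write $\tilde\chi$ as a sum of boundedly many bumps $\phi_j$, supported in cubes $B(y_j,r/2)$ with $y_j\in B(x,4r)$. Since $r(y_j)\ge3r/5$, we have $\phi_j=\phi_j\chi_{y_j}$ and $\omega(y_j)\lesssim\omega(x)$. So (a) gives $\|\tilde\chi e\|_r\lesssim M\omega(x)$ and $\|\tilde\chi g\|_r\lesssim1$. Moreover, $r^{-m}\|\tilde\chi e\|_2\lesssim[e]$.

Apply (b), and take suprema over $g$ and $x$:
$$M\le CA+C(\varepsilon+C_\varepsilon\vartheta+\vartheta^2)M,$$
where $C$ depends only on $\nu$ and $d$. Choose $\varepsilon$ and then $\vartheta$ so that the coefficient of $M$ on the right is at most $1/2$. ∎

**Proof of Lemma 4.4.** For $g\in C_c^\infty$, the kernel estimate gives $|P_hg(z)|\lesssim(1+|z|)^{-d-2m}$ uniformly in $h\le1$. The first claim follows by dominated convergence.

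The dyadic piece of $P_0$ at frequency $R\le1$ has a kernel of $L^1_*$-norm $O(R^{2m-2\nu})$, and these norms are summable. The pieces with $R>1$ are summable after sufficiently many derivatives are moved to the function. Thus, for large $N$, $P_0$ is bounded into $L^1_*$ from the space of functions with $N$ derivatives in $L^1_*$.

The same argument applies to the symbol $1-\hat G=\|\xi\|^{2m}/(1+\|\xi\|^{2m})$. Hence $G*\varrho$ and all its derivatives belong to $L^1_*$. Since $(1+P_0)(G*\varrho)=\varrho$, smooth cutoffs of $G*\varrho$ at radius $j$ have the required properties. ∎
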